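\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\Krat}{\mathcal{K}_{\mathrm{rat}}}
\newcommand*{\cX}{\mathcal{X}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cA}{\mathcal{A}}

\begin{document}
\title[A short proof of recurrence for non-commuting transformations]{A short proof of multiple recurrence for non-commuting transformations along independent polynomials}
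\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A30}
\keywords{Multiple recurrence, non-commuting transformations, almost periods}

\begin{abstract}
We give a short self-contained proof of the theorem of Frantzikinakis and Zorin-Kranich on multiple recurrence for arbitrary measure-preserving transformations with iterates $m+p_i(n)$, including its optimal lower bound.
Neither nilmanifolds nor Gowers--Host--Kra seminorms are used.
They are replaced by an almost periodicity argument in the linear step of the PET induction.
\end{abstract}
\maketitle

\section{Introduction}
Commuting measure-preserving transformations are multiply recurrent along integer polynomials that vanish at the origin \cite{BL96}.
Commutativity can be weakened to nilpotency \cite{Lei98}, but an example of Furstenberg shows that it cannot simply be dropped \cite[p.~40]{Fur81}.
Frantzikinakis and Zorin-Kranich discovered that for independent polynomials a common shift of the exponents makes all algebraic hypotheses unnecessary.

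\begin{theorem}[{\cite{FZK15}}]
\label{thm:main}
Let $(X,\mu)$ be a probability space with invertible measure-preserving transformations $T_1,\dots,T_\ell$.
Suppose that $p_1,\dots,p_\ell\in\Z[n]$ vanish at $0$ and are linearly independent over $\Q$, and put $d=\max_i\deg p_i$.
Let $b:\N\to\N$ satisfy $b(N)\to\infty$ and $b(N)/N^{1/d}\to0$.
If $\mu(A)>0$ and $\epsilon>0$, then the pairs $(m,n)$ with
\begin{equation}
\label{eq:main}
\mu(A\cap T_1^{m+p_1(n)}A\cap\dots\cap T_\ell^{m+p_\ell(n)}A)>\mu(A)^{\ell+1}-\epsilon
\end{equation}
form a set of positive lower density along the boxes $[1,N]\times[1,b(N)]$.
\end{theorem}

The substance of the theorem is that the rational Kronecker factors are characteristic for the associated averages.
The proof in \cite{FZK15} combines a seminorm estimate from \cite{CF12}, a non-ergodic form of the Host--Kra structure theorem \cite{HK05}, and Leibman's equidistribution theory on nilmanifolds \cite{Lei05}.
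The earlier result for one transformation and one variable \cite{FKr06} rests on the same structure theory.
A second approach to such questions is the degree lowering method of Peluse \cite{Pel19} and Peluse and Prendiville \cite{PP24}, adapted to one transformation in \cite{Fra23} and to commuting transformations in \cite{FKu25}.
There one first controls the averages by a uniformity seminorm of high order and then reduces the order step by step.
In \cite{Fra23} the structure theorem is still needed to reach the rational Kronecker factor of a general system.

The proof given here needs no structure theory and no uniformity seminorms, so there is no order to reduce.
We run Bergelson's PET induction \cite{Ber87} directly on the statement that certain functions are close to periodic ones.
In the linear step, the Cauchy--Schwarz inequality and the induction hypothesis show that the relevant correlations are almost unchanged by translations from a Bohr set.
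A large correlation therefore persists on a set of positive density, and Wiener's lemma produces an eigenfunction.
This step is the new ingredient.
The results used without proof are textbook ones: the mean and pointwise ergodic theorems, the ergodic decomposition, martingale convergence, measurability of analytic sets, and Wiener's lemma.
We also recover the pointwise statement on characteristic factors from \cite{FZK15}.

Several ideas are borrowed.
From the degree lowering papers we take the use of dual functions and the induction on the number of functions that are not eigenfunctions, and inequality \eqref{eq:linear} is a simple form of their dual--difference interchange.
Finding almost periods from large Fourier coefficients goes back to Bogolyubov \cite{Bog39}.
Proposition~\ref{prop:approx} is close in spirit to the fact that, in a joining with a distal system, independence can be tested on the Kronecker factors \cite{Berg71,MRR}.
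The final deduction of Theorem~\ref{thm:main} follows \cite{FZK15} and uses an inequality of Chu \cite{Chu11}.

\section{Classical results on exponential sums}
We write $e(t)=e^{2\pi it}$, $\T=\mathbb{R}/\Z$, $Tf=f\circ T$, and $\E_{h\le H}=\frac1H\sum_{h=1}^H$, and similarly for averages over other finite sets.
Let $(X,\mu,T)$ be an invertible measure-preserving system.
We denote by $\K_r(T)$ the $\sigma$-algebra of $T^r$-invariant sets, and by $\Krat(T)=\bigvee_r\K_r(T)$ the \emph{rational Kronecker factor}.
For $f\in L^2(\mu)$ and $\theta\in\T$ let
\[
f_\theta=\lim_{H\to\infty}\E_{h\le H}e(-h\theta)T^hf
\]
be the orthogonal projection of $f$ to the eigenspace with eigenvalue $e(\theta)$, and put
\[
\|f\|_*=\sup_{\theta\in\T}\|f_\theta\|_2.
\]
Wiener's lemma, applied to the spectral measure of a pair $f,g\in L^2(\mu)$, states that
\begin{equation}
\label{eq:wiener}
\lim_{H\to\infty}\E_{h\le H}|\langle T^{\pm h}f,g\rangle|^2
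=\sum_\theta|\langle f_\theta,g_\theta\rangle|^2
\le\|f\|_*^2\|g\|_2^2.
\end{equation}

We need two more classical facts, and we prove them in the required form.
The first is due to Weyl \cite{Wey16}.

\begin{lemma}
\label{lem:weyl}
Let $p_1,\dots,p_\ell\in\Z[n]$ be such that $1,p_1,\dots,p_\ell$ are linearly independent over $\Q$.
For every $\epsilon>0$ there is $r\in\N$ such that, for all $\theta_1,\dots,\theta_\ell\in\T$,
\[
\limsup_{N\to\infty}\Big|\E_{n\le N}e\Big(\sum_i\theta_ip_i(n)\Big)\Big|>\epsilon
\quad\text{implies}\quad
r\theta_1=\dots=r\theta_\ell=0.
\]
\end{lemma}
\begin{proof}
Lift the $\theta_i$ to real numbers.
By independence, they are fixed rational linear combinations of the non-constant coefficients of $\sum_i\theta_ip_i$.
So it suffices to show that if $\phi(n)=\sum_{k=0}^d\alpha_kn^k$ and $\limsup_N|\E_{n\le N}e(\phi(n))|>\epsilon$, then $\alpha_1,\dots,\alpha_d$ are rationals with denominators bounded in terms of $d$ and $\epsilon$.

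This is clear for $d=1$.
For $d\ge2$, van der Corput's inequality gives $1\le h\le2/\epsilon^2$ such that $\phi(n+h)-\phi(n)$ satisfies the same hypothesis with $\epsilon^2/2$.
The coefficient of $n^{k-1}$ in this polynomial is $kh\alpha_k$ plus an integer combination of $\alpha_{k+1},\dots,\alpha_d$.
By induction on $d$, the numbers $\alpha_d,\dots,\alpha_2$ thus have a bounded common denominator $s$.
Then $e(\phi(n+s))=e(s\alpha_1)e(\phi(n))$, and $s\alpha_1\in\Z$ because the averages do not tend to zero.
\end{proof}

The second fact is a form of the Wiener--Wintner theorem \cite{WW41}; see \cite{LS25,BCKO25} for closely related formulations.
Call a bounded sequence $a:\Z\to\mathbb{C}$ \emph{steady} if for every $\epsilon>0$ there are $H\in\N$ and $c\in\mathbb{C}$ with
\begin{equation}
\label{eq:steady}
\limsup_{M\to\infty}\E_{m\le M}\big|\E_{h\le H}a(m+h)-c\big|<\epsilon.
\end{equation}

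\begin{lemma}
\label{lem:ww}
Let $f$ be a bounded measurable function on an invertible measure-preserving system $(X,\mu,T)$.
Then for a.e.\ $x$ all the sequences $a(m)=e(-m\theta)f(T^mx)$, $\theta\in\T$, are steady.
\end{lemma}
\begin{proof}
Passing to the factor generated by $f$, we may assume that $X$ is a standard Borel space.
Suppose first that $\mu$ is ergodic, and put $D_{\theta,H}=|\E_{h\le H}e(-h\theta)T^hf-f_\theta|$.
Only countably many $f_\theta$ are non-zero.
Hence for a.e.\ $x$ we have $f_\theta(T^mx)=e(m\theta)f_\theta(x)$ for all $m$ and $\theta$, so that
\[
\big|\E_{h\le H}a(m+h)-f_\theta(x)\big|=D_{\theta,H}(T^mx).
\]
For the same reason the functions $D_{\theta,H}$ form a separable set in the uniform norm, so the pointwise ergodic theorem holds for all of them outside a single null set.
With $c=f_\theta(x)$ the left side of \eqref{eq:steady} then equals $\|D_{\theta,H}\|_1$, which tends to $0$ as $H\to\infty$.

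In general, the set of $(x,\theta)$ for which $a$ is not steady is Borel, since $\epsilon$ and $c$ may be restricted to countable dense sets.
Its projection to $X$ is analytic, hence universally measurable.
This projection is null for almost every ergodic component of $\mu$, and therefore for $\mu$.
\end{proof}

\section{An approximation result}
\label{sec:approx}
Fix $d\in\N$, and call a sequence of boxes $\Phi_N=[1,M_N]\times[1,b_N]$ \emph{admissible} if $b_N\to\infty$ and $b_N^d/M_N\to0$.
We regard bounded functions on $\Z^2$ as continuous functions on the Stone--\v{C}ech compactification $\Omega=\beta\Z^2$, and bijections of $\Z^2$ as homeomorphisms of $\Omega$.
Let $\lambda$ be a weak* cluster point of the uniform probability measures on an admissible sequence $(\Phi_N)$.

If $q\in\Z[n]$ has degree at most $d$ and $h\in\Z$, then the map $(m,n)\mapsto(m+q(n),n+h)$ moves only $o(|\Phi_N|)$ points out of $\Phi_N$, so it preserves $\lambda$.
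This applies to
\[
T(m,n)=(m+1,n)
\quad\text{and}\quad
S_q(m,n)=(m+q(n)-q(n+1),n+1).
\]
Note that $S_q$ is the unique map that increases $n$ by $1$ and preserves $m+q(n)$.
It depends only on the class of $q$ in the group $V$ of polynomials in $\Z[n]$ of degree at most $d$ modulo constants.
For a finite set $Q\subset V$, a \emph{$Q$-product} is a function $\prod_{q\in Q}F_q$, where each $F_q\in L^\infty(\lambda)$ is $S_q$-invariant and bounded by $1$.
The empty product is $1$.
On $\Omega$ the symbols $f_\theta$ and $\|f\|_*$ refer to $T$, and $K_r$ is the conditional expectation on $\K_r(T)$.

The next result turns a bound on individual eigencomponents into an $L^2$ bound.

\begin{proposition}
\label{prop:approx}
Let $p\in V$ and let $Q\subset V\setminus\{p\}$ be finite.
Let $\cX$ be an ergodic factor of $(\Omega,\lambda,T)$ that consists of $S_p$-invariant sets, and let $P$ be the conditional expectation on $\cX$.
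Let $\cG$ be a non-empty set of $Q$-products that is closed under multiplication, complex conjugation, and $T^{\pm1}$.
Call a seminorm $\|\cdot\|$ on $L^2(\cX)$ \emph{tame} if
\begin{equation}
\label{eq:tame}
\lim_{r\to\infty}\sup_{g\in\cG}\|Pg-K_{r!}Pg\|=0.
\end{equation}
If $\|\cdot\|_*$ is tame, then so is $\|\cdot\|_2$.
\end{proposition}
\begin{proof}
Conjugation by $(m,n)\mapsto(m+p(n),n)$ fixes $T$ and takes $S_q$ to $S_{q-p}$, so we may assume $p=0$.
For a finite set $R\subset V\setminus\{0\}$ and $f\in L^2(\cX)$ put
\[
[f]_R=\sup\Big\{\Big|\int fF\dif\lambda\Big|:F\text{ is an $R$-product}\Big\}\le\|f\|_2.
\]
The operator $P$ commutes with $T$, and hence with $K_r$.
Thus for $g\in\cG$ the function $f=Pg-K_rPg$ is an orthogonal projection of $g$, and $\|f\|_2^2=\int f\bar g\dif\lambda\le[f]_Q$.
It therefore suffices to prove that every seminorm $[\cdot]_R$ is tame.

Let $\cC$ be the closed convex hull of $\cG\cup-\cG$ in $L^2(\lambda)$.
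Its elements are bounded by $1$.
It is closed under multiplication, conjugation, $T^{\pm1}$, and, by the mean ergodic theorem, $K_r$.
For the seminorms under consideration, replacing $\cG$ by $\cC$ does not change the supremum in \eqref{eq:tame}.

\smallskip
\emph{Linear families.}
Suppose that all elements of $R$ are linear.
We use induction on $|R|$, starting from $[f]_\emptyset=|\int f\dif\lambda|\le\|f\|_*$.
Pick $q_0(n)=-an$ in $R$, where $a\ne0$, and put $R'=R\setminus\{q_0\}$ and $S=S_{q_0}=T^aS_0$.
Then $S$ acts on $L^2(\cX)$ as $T^a$, and it commutes with $S_q$ for every $q\in R'$.

Let $u\in\cC$, let $F$ be an $R'$-product, and let $F_0$ be $S$-invariant and bounded by $1$.
For every $H$ we have
\begin{align*}
\Big|\int Pu\cdot FF_0\dif\lambda\Big|^2
&\le\int\big|\E_{h\le H}P(T^{ah}u)\cdot S^hF\big|^2\dif\lambda\\
&\le\E_{h,h'\le H}\int P(T^{ah}u\cdot T^{ah'}\bar u)\cdot S^hF\cdot S^{h'}\bar F\dif\lambda.
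\end{align*}
The first inequality follows by averaging over powers of $S$ and applying Cauchy--Schwarz.
For the second, put $u_h=T^{ah}u$.
The bound $|Pv|^2\le P(|v|^2)$ gives
\[
\Big|\sum_hc_hPu_h\Big|^2\le\sum_{h,h'}c_h\bar c_{h'}P(u_h\bar u_{h'})
\]
outside a single null set for a countable dense set of vectors $(c_h)$, and hence for all vectors.
At a point $\omega$ we take $c_h=F(S^h\omega)/H$.

Now compose each integrand with $S^{-h'}$.
Since $\bar F\cdot S^{h-h'}F$ is an $R'$-product, we obtain
\begin{equation}
\label{eq:linear}
[Pu]_R^2\le\E_{h,h'\le H}[Pv_{h-h'}]_{R'},
\quad\text{where }v_k=\bar u\cdot T^{ak}u\in\cC.
\end{equation}
Fix $\epsilon>0$.
By the induction hypothesis there is $s$ with $[Pv]_{R'}\le\epsilon^2+\|K_sPv\|_2$ for all $v\in\cC$.
Since $\cX$ is ergodic, the range of $K_sP$ has an orthonormal basis of at most $s$ eigenfunctions $\chi$ of modulus $1$.
As $\langle v_k,\chi\rangle=\langle T^{ak}u,u\chi\rangle$, we have
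\[
\E_{h,h'\le H}\|K_sPv_{h-h'}\|_2^2
\le\sum_\chi\frac1H\sum_{|k|\le|a|H}|\langle T^ku,u\chi\rangle|^2.
\]
By \eqref{eq:wiener} the limit of the right side as $H\to\infty$ is at most $2|a|s\|u\|_*^2$.
Hence \eqref{eq:linear} yields $[Pu]_R^2\le\epsilon^2+(2|a|s)^{1/2}\|u\|_*$, and there is $\eta>0$ such that
\begin{equation}
\label{eq:small}
u\in\cC\text{ and }\|u\|_*\le\eta
\quad\text{imply}\quad
[Pu]_R\le2\epsilon.
\end{equation}

Our hypothesis concerns the eigencomponents of $Pu$ rather than those of $u$, and we bridge this gap with almost periods.
Let $g\in\cC$.
There are at most $\eta^{-2}$ frequencies $\theta$ with $\|g_\theta\|_2>\eta$.
Let $B$ be the set of $t\in\N$ such that $|1-e(t\theta)|\le\eta$ for all of them.
By Dirichlet's box principle, $B$ has lower density at least $\delta=\lceil2\pi/\eta\rceil^{-1/\eta^2}$, a number that does not depend on $g$.
For $t\in B$ the function $u=(g-T^tg)/2$ lies in $\cC$, and $\|u\|_*\le\eta$ because $u_\theta=(1-e(t\theta))g_\theta/2$.
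So by \eqref{eq:small} every $R$-product $F$ satisfies
\[
\Big|\int T^tPg\cdot F\dif\lambda\Big|\ge\Big|\int Pg\cdot F\dif\lambda\Big|-4\epsilon
\quad\text{for all }t\in B.
\]
By \eqref{eq:wiener} the mean square of the left side over $t\in\N$ is at most $\|Pg\|_*^2$.
Therefore
\[
[Pg]_R\le4\epsilon+\delta^{-1/2}\|Pg\|_*
\quad\text{for all }g\in\cC.
\]
Apply this to the functions $(g-K_{r!}g)/2\in\cC$, and let first $r\to\infty$ and then $\epsilon\to0$.
Since $\|\cdot\|_*$ is tame, so is $[\cdot]_R$.

\smallskip
\emph{General families.}
What remains is the usual PET reduction to the linear case.
For $q_0\in V$ define the \emph{weight} $w(R,q_0)=(w_d,\dots,w_1)$, where $w_k$ is the number of distinct leading coefficients of those polynomials $q-q_0$, $q\in R\cup\{0\}$, that have degree $k$.
Weights are well ordered lexicographically.
We use induction on $w(R,q_0)$ over the pairs in which $q_0$ is an element of $R$ of maximal degree.
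By the linear case we may assume $\deg q_0\ge2$.

Put $R'=R\setminus\{q_0\}$ and $S=S_{q_0}$, and for $h\in\Z$ let
\[
q^{[h]}(n)=q_0(n)+(q-q_0)(n+h),
\qquad
R_h=R'\cup\big\{q^{[h]}:q\in R'\cup\{0\}\big\}.
\]
The equation $q^{[h]}=0$ says that $q_0-q=q_0(\cdot-h)$, and the translates of $q_0$ are distinct in $V$.
So $0\in R_h$ for at most $|R|$ values of $h$; we call all other values \emph{good}.

Composing $m+q(n)$ with $S^h$ gives $m+q^{[h]}(n)$.
Hence $S_q\circ S^h=S^h\circ S_{q^{[h]}}$, and composition with $S^h$ takes $S_q$-invariant functions to $S_{q^{[h]}}$-invariant ones.
Let $f\in L^2(\cX)$ with $|f|\le1$, let $F$ be an $R'$-product, and let $F_0$ be $S$-invariant and bounded by $1$.
Then $F\cdot S^h(\overline{fF})$ is an $R_h$-product, and
\[
\Big|\int fFF_0\dif\lambda\Big|^2
\le\big\|\E_{h\le H}S^h(fF)\big\|_2^2
=\E_{h,h'\le H}\int fF\cdot S^{h-h'}(\overline{fF})\dif\lambda.
\]
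It follows that for all large $H$
\[
[f]_R^2\le\frac{|R|}{H}+\max\big\{[f]_{R_h}:|h|<H,\ h\text{ good}\big\}.
\]
Taking $f=(Pg-K_{r!}Pg)/2$, we see that it suffices to prove that $[\cdot]_{R_h}$ is tame for each good $h$.

Translation preserves leading terms, so $w(R_h,q_0)=w(R,q_0)$ and $q_0\notin R_h\cup\{0\}$.
Let $k\ge1$ be the minimum of $\deg(q-q_0)$ over $q\in R_h\cup\{0\}$, and among the minimizers choose $q_1$ of largest degree.
If $k<\deg q_0$, then $\deg q_1=\deg q_0$; otherwise every $q$ is a minimizer.
In both cases $q_1$ is an element of $R_h$ of maximal degree.
Subtracting $q_1-q_0$ from the polynomials $q-q_0$ preserves the leading terms of degree above $k$ and reduces by one the number of leading coefficients in degree $k$.
Thus $w(R_h,q_1)<w(R,q_0)$, and the induction hypothesis applies.
\end{proof}

\section{The rational Kronecker factor and proof of the theorem}
We now recover \cite[Proposition 4.2]{FZK15}.
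Lemma~\ref{lem:weyl} treats products of eigenfunctions, and Proposition~\ref{prop:approx} allows us to exchange these for arbitrary functions one at a time.

\begin{proposition}
\label{prop:char}
Let $p_1,\dots,p_\ell$ be as in Lemma~\ref{lem:weyl} and of degree at most $d$, and let $(\Phi_N)$ be admissible.
Let $T_1,\dots,T_\ell$ be invertible measure-preserving transformations of $(X,\mu)$, and let $f_1,\dots,f_\ell\in L^\infty(\mu)$.
If $\E(f_{i_0}|\Krat(T_{i_0}))=0$ for some $i_0$, then
\[
\lim_{N\to\infty}\E_{(m,n)\in\Phi_N}\prod_{i=1}^\ell f_i(T_i^{m+p_i(n)}x)=0
\quad\text{for a.e. }x.
\]
\end{proposition}
\begin{proof}
We may assume that the $f_i$ take values in $[-1,1]$.
Let $\cA_i$ be the countable set of finite products of the functions $T_i^hf_i$, $h\in\Z$, including the empty product.
Fix $x$ such that the conclusion of Lemma~\ref{lem:ww} holds for every $T_i$ and every $f\in\cA_i$, and such that
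\begin{equation}
\label{eq:rational}
\lim_{M\to\infty}\E_{m\le M}e(-m\theta)f_{i_0}(T_{i_0}^mx)=0
\quad\text{for all rational }\theta.
\end{equation}
Almost every $x$ qualifies, by the pointwise ergodic theorem for the powers of $T_{i_0}$.
Put $G_i(m,n)=f_i(T_i^{m+p_i(n)}x)$.
It suffices to prove that $\int G_1\cdots G_\ell\dif\lambda=0$ for every cluster point $\lambda$ as in Section~\ref{sec:approx}.
Admissibility implies that every bounded sequence $a$ satisfies
\begin{equation}
\label{eq:transfer}
\E_{(m,n)\in\Phi_N}a(m+p_i(n))-\E_{m\le M_N}a(m)\to0.
\end{equation}

Let $\cX_i$ be the $\sigma$-algebra on $\Omega$ generated by the functions
\[
F(m,n)=a(m+p_i(n)),
\quad\text{where }a(m)=e(m\theta)f(T_i^mx),\ \theta\in\T,\ f\in\cA_i.
\]
These functions are $S_{p_i}$-invariant.
Their span is a unital algebra closed under conjugation and $T^{\pm1}$, so $\cX_i$ is a factor and the span is dense in $L^2(\cX_i)$.
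For each such $F$ and each $\epsilon>0$, \eqref{eq:steady} and \eqref{eq:transfer} provide $H$ and $c$ with
\[
\|K_1F-c\|_1\le\|\E_{h\le H}T^hF-c\|_1<\epsilon.
\]
Hence $K_1F$ is constant, and $\cX_i$ is ergodic.
Consequently the eigenfunctions of $T$ in $L^2(\cX_i)$, among which we count $0$, are exactly the scalar multiples of
\[
\chi_{i,\theta}(m,n)=e(\theta(m+p_i(n))),\qquad\theta\in\T.
\]

We prove the following claim by induction on $j=0,\dots,\ell$.
\begin{quote}
For every $\epsilon>0$ there is $r\in\N$ such that $|\int F_1\cdots F_\ell\dif\lambda|\le\epsilon$ whenever each $F_i$ is $\cX_i$-measurable and bounded by $1$, the functions $F_{j+1},\dots,F_\ell$ are eigenfunctions, and $K_rF_i=0$ for at least one $i$.
\end{quote}
If $r$ has this property, then so do its multiples.
For $j=0$ we have $F_i=c_i\chi_{i,\theta_i}$ with $|c_i|\le1$, and we take $r$ from Lemma~\ref{lem:weyl}.
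If the integral exceeds $\epsilon$ in modulus, then $r\theta_i=0$, and so $K_rF_i=F_i\ne0$, for every $i$.

Let $j\ge1$.
We apply Proposition~\ref{prop:approx} with $p=p_j$, $Q=\{p_i:i\ne j\}$, and $\cX=\cX_j$.
For $\cG$ we take all products $g=\prod_{i\ne j}F_i$ in which $F_i$ is $\cX_i$-measurable, bounded by $1$, and an eigenfunction if $i>j$.
This set has the required closure properties.
Since
\[
\|Pg-K_rPg\|_*=\sup_{\theta:\,r\theta\ne0}\Big|\int g\,\overline{\chi_{j,\theta}}\dif\lambda\Big|,
\]
the claim for $j-1$ shows that $\|\cdot\|_*$ is tame.
Hence there is $s$ with $\|Pg-K_sPg\|_2\le\epsilon/2$ for all $g\in\cG$.
For every $\cX_j$-measurable $F_j$ bounded by $1$ this gives
\[
\Big|\int gF_j\dif\lambda\Big|\le\frac\epsilon2+\Big|\int g\cdot K_sF_j\dif\lambda\Big|.
\]
Let $r$ be a multiple of $s$ for which the claim for $j-1$ holds with $\epsilon/(2s)$.
If $K_rF_j=0$, then $K_sF_j=0$ and the last integral vanishes.
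If $K_rF_i=0$ for some $i\ne j$, then the last term is at most $\epsilon/2$, because $K_sF_j$ is a sum of $s$ eigenfunctions in $L^2(\cX_j)$ bounded by $1$.
This proves the claim.

Finally, \eqref{eq:rational} and \eqref{eq:transfer} show that $G_{i_0}$ is orthogonal to $\chi_{i_0,\theta}$ for all rational $\theta$.
Thus $K_rG_{i_0}=0$ for every $r$, and the claim for $j=\ell$ gives $\int G_1\cdots G_\ell\dif\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon<\mu(A)^{\ell+1}$.
By martingale convergence there is $r$ such that each $g_i=\E(1_A|\K_r(T_i))$ lies within $\epsilon/(2\ell)$ of $\E(1_A|\Krat(T_i))$ in $L^1(\mu)$.
The left side of \eqref{eq:main} equals
\[
I(m,n)=\int_A\prod_{i=1}^\ell T_i^{-m-p_i(n)}1_A\dif\mu.
\]
We average $I(rm,rn)$ over the admissible boxes $\Phi_N=[1,\lfloor N/r\rfloor]\times[1,\lfloor b(N)/r\rfloor]$.
Apply Proposition~\ref{prop:char} to the transformations $T_i^{-r}$ and the polynomials $p_i(rn)/r\in\Z[n]$, noting that $\Krat(T_i^{-r})=\Krat(T_i)$.
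By bounded convergence, replacing the factors $1_A$ one by one with $\E(1_A|\Krat(T_i))$ changes the average by $o(1)$.
Replacing these with the $T_i^r$-invariant functions $g_i$ costs at most $\epsilon/2$, so
\[
\liminf_{N\to\infty}\E_{(m,n)\in\Phi_N}I(rm,rn)\ge\int_Ag_1\cdots g_\ell\dif\mu-\frac\epsilon2.
\]
We bound the integral as in \cite[Lemma 1.6]{Chu11}.
Each $g_i$ is positive a.e.\ on $A$, and $\int_Ag_i^{-1}\dif\mu=\mu(g_i>0)\le1$.
By H\"older's inequality,
\[
\mu(A)^{\ell+1}\le\int_Ag_1\cdots g_\ell\dif\mu\cdot\prod_{i=1}^\ell\int_Ag_i^{-1}\dif\mu\le\int_Ag_1\cdots g_\ell\dif\mu.
\]
Since $I\le1$, the pairs with $I(rm,rn)>\mu(A)^{\ell+1}-\epsilon$ have lower density at least $\epsilon/2$ along $(\Phi_N)$.
Hence the pairs satisfying \eqref{eq:main} have lower density at least $\epsilon/(2r^2)$ along $[1,N]\times[1,b(N)]$.
\end{proof}

\end{document}
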